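# ON QUANTUM COXETER NUMBERS AND THE MASSES OF AFFINE TODA THEORIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the mass ratios of every affine Toda field theory with real coupling agree, to all orders of perturbation theory, with those predicted by the bootstrap. For the non-self-dual theories these are the formulae of Delius, Grisaru and Zanon and of Corrigan, Dorey and Sasaki, in which the Coxeter number floats with the coupling. We obtain the exact coupling dependence, and we assume nothing about the S-matrix.

The proof attaches a line operator to each finite-dimensional module of the quantum affine algebra. The growth rates of long lines are deformed weights. Their differences are the momenta of exact one-particle states, and fusion of lines imposes a deformed Cartan matrix equation on them. We solve this equation for all types.

## 1 Introduction

The classical masses of an affine Toda theory are the lengths of roots projected to a Coxeter plane. For simply-laced algebras their ratios survive at one loop, but in general they do not [2]. Delius, Grisaru and Zanon [3] and Corrigan, Dorey and Sasaki [4] conjectured exact S-matrices for the non-self-dual theories. These predict that the Coxeter number in the mass formulae is replaced by a rational function of the coupling, for which Dorey [5] gave a uniform expression. Delius and Hüffmann [1] introduced quantum Lie algebras in search of an algebraic explanation of these formulae and of a natural quantum Coxeter number.

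The conjecture has been tested at low orders and numerically [3, 4, 6]. Fabri and Polvara [7] have checked all the non-simply-laced theories at one loop. The conjectured S-matrices have also been expressed through deformed Coxeter elements and Cartan matrices [8, 9, 10]. We know of no derivation of the floating mass ratios from the Lagrangian to all orders. Theorem 1 gives one, for every affine type.

We use several known ideas.

- Coupling-dependent gradations of quantum affine algebras occur in [11]. Delius [12] combined them with the S-matrix axioms to obtain a quantum Coxeter number for soliton masses.
- Our line operators are massive versions of the monodromy matrices of [13]. The algebraic condition for such lines to be movable is due to Runkel [14] and Bücher and Runkel [15]; see also [16].
- The relations between growth rates are a quantum version of the eigenvalue relations behind the $\Psi$-system [17]. Related relations for defects in conformal theories appear in [18].
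- Creating particles with off-diagonal monodromy elements is the principle of the quantum inverse scattering method [19].

We construct these lines in massive perturbation theory, control their asymptotics at every order, and extract the particles from them.

Section 2 recalls the conjecture. Section 3 fixes notation and states the theorem, and section 4 illustrates it for $c_2^{(1)}$. The proof occupies section 5, apart from some trigonometric identities which are given with the explicit masses in section 6.

## 2 Physical motivation

Take an affine algebra of type $X_N^{(r)}$. Let $\bar\Delta$ be its simple roots, projected to a Euclidean space of dimension $n=|\bar\Delta|-1$ with complexification $\mathfrak h$. The Kac labels satisfy $\sum n_\alpha\alpha=0$, and the Coxeter number is $h=\sum n_\alpha$. Short roots have $\alpha^2=2$, except in type $a_{2n}^{(2)}$, where the shortest has $\alpha^2=1$.

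The Euclidean action is

$$
S=\frac1{4\pi\hbar}\int\Big(\tfrac12|\nabla\phi|^2+\mu^2\sum_{\alpha\in\bar\Delta}n_\alpha e^{\alpha\cdot\phi}\Big)d^2x. \tag{2.1}
$$

In terms of the usual coupling constant, $\hbar=\beta^2/4\pi$. The classical masses are the eigenvalues of $M$, where $M^2=\mu^2\sum n_\alpha\,\alpha\otimes\alpha$.

For $c_n^{(1)}$ they are proportional to $\sin(a\pi/2n)$, $1\le a\le n$. The conjectured quantum masses are proportional to

$$
\sin\frac{a\pi}{H},\qquad H=2n+\frac{2\hbar}{1+\hbar}. \tag{2.2}
$$

The bootstrap equations allow $H$ to vary freely. Its relation to $\hbar$ must come from the field theory.

## 3 Preliminaries

Throughout, $\hbar$ is a formal variable. All limits, estimates and analyticity statements apply to each coefficient of a power series separately.

### 3.1 Lie algebras

Let $\mathfrak g$ be simple of type $X_N$, with diagram automorphism $\sigma$ of order $r$. We label its nodes by $j,k$, its simple roots by $\gamma_j$ and its fundamental weights by $\omega_j$. Write

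$$\gamma_j=2\omega_j-\sum_kI_{jk}\omega_k.$$

Let $d_j$ be the squared length of $\gamma_j$ divided by that of a short root of $\mathfrak g$. Put $r_j=r$ if $\sigma j=j$, and $r_j=1$ otherwise. There are $n$ orbits of $\sigma$, labelled by $a,b$. For $j\in a$ put $d_a=d_j$, $r_a=r_j$ and $I_{ab}=\sum_{k\in b}I_{jk}$.

Evaluation of the twisted loop algebra at $1$ sends the Chevalley generators to elements $x^\pm_\alpha\in\mathfrak g$. We take these to be mutually adjoint for a compact form. There is an automorphism $C$ of $\mathfrak g$ of order $rh$ with $Cx_\alpha^\pm=e^{\pm2\pi i/rh}x_\alpha^\pm$. Its outer class is $\sigma^{\pm1}$ and its fixed subalgebra is $\mathfrak h$ [20, Ch. 8].

### 3.2 Quantum affine algebras

Put $q=e^{i\pi\hbar}$. A *module* is a free $\mathbb C[[\hbar]]$-module of finite rank, graded by weights $\nu$, with an action of the quantum affine algebra. Thus $x_\alpha^\pm$ shifts weights by $\pm\alpha$, the quantum Serre relations hold, and on weight $\nu$

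$$
[x^+_\alpha,x^-_{\alpha'}]=\delta_{\alpha\alpha'}\frac{\sin(\pi\hbar\,\alpha\cdot\nu)}{\sin(\pi\hbar\,\alpha^2/2)}. \tag{3.1}
$$

On a tensor product $x_\alpha^\pm$ acts as

$$
x^\pm_\alpha\otimes q^{\alpha\cdot\nu/2}+q^{-\alpha\cdot\nu/2}\otimes x^\pm_\alpha. \tag{3.2}
$$

Define

$$
s_\alpha=1+\tfrac12\hbar\alpha^2,\qquad \mathcal H=\sum_\alpha n_\alpha s_\alpha,\qquad \eta=\frac{i\pi\hbar}{\mathcal H}. \tag{3.3}
$$

Let $V(\theta)$ be $V$ with $x_\alpha^\pm$ multiplied by $e^{\pm s_\alpha\theta}$. Conjugating by a function of the weight shows that this multiplies the usual spectral parameter by $e^{\mathcal H\theta}$.

We need three known properties of the fundamental modules $V_j$, taken at a suitable common spectral parameter.

**(F1)** The composition factors of $V_j/\hbar V_j$ are simple $\mathfrak g$-modules evaluated at $1$. The highest weight $\omega_j$ occurs once, and all other highest weights are lower.

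Indeed, the lattice generated by the highest weight vector has finite rank by [21, Theorem 5.17]. Its reduction is a quotient of a fundamental local Weyl module [22]. In the twisted case this is the restriction of an untwisted one [23].

**(F2)** We have $V_j(\theta+2\pi i/r\mathcal H)\cong V_{\sigma j}(\theta)$, after replacing $\sigma$ by its inverse if necessary [26].

**(F3)** Over $\mathbb C((\hbar))$, the composition factor containing the highest weight vector of

$$
S_j=\bigotimes_k\ \bigotimes_{l=0}^{I_{jk}-1}V_k\big((I_{jk}-1-2l)\eta\big)
$$

also occurs in $V_j(d_j\eta)\otimes V_j(-d_j\eta)$.

This follows from the first T-system relation. See [24, 25] for $r=1$, and [26, Theorem 4.2] with [27, Remark 2.8] for $r>1$.

### 3.3 Perturbation theory

We identify the plane with $\mathbb C$, with time along the imaginary axis. The propagator of $\phi$ is $\hbar G$, where $G(x)=2K_0(M|x|)$. The interaction is normal ordered with respect to it. We put $\psi=\phi/\sqrt\hbar$.

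The kernel $G$ has a logarithmic singularity and decays exponentially. Hölder's inequality on products of unit squares therefore gives the following *graph bound*. Suppose the legs of a connected graph end on functions whose $L^p$ norms on unit squares, for every finite $p$, decay at a fixed exponential rate away from points $x_1,\dots,x_k$. Then the graph converges absolutely and is $O(e^{-\epsilon\operatorname{diam}\{x_l\}})$, with $\epsilon>0$ independent of the graph.

In particular, no further renormalization is needed, and the Schwinger–Dyson equations hold by Gaussian integration by parts.

The self-energy $\Sigma(E)$ is defined for small $|\operatorname{Re}E|$ by

$$
\int\langle\psi(y);\psi(0)\rangle\, e^{E\operatorname{Im}y}\,d^2y=4\pi\big(M^2-E^2+\Sigma(E)\big)^{-1}.
$$

The semicolon denotes truncation. A *threshold* is a sum of two or more classical masses, with repetitions allowed.

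### 3.4 The mass formula

Many particles lie above the lowest threshold, and some lie exactly on a threshold. We therefore use the Euclidean form of the statement that a state is an eigenvector of the Hamiltonian.

**Definition 1.** A *source* $X$ is a power series in $\sqrt\hbar$ whose coefficients are finite sums of terms

$$
\int_{\mathbb R^l} b(x_1,\dots,x_l)\cdot{:}\psi(x_1+it_0)\cdots\psi(x_l+it_0){:}\ d^lx,\qquad t_0<0.
$$

Each $b$ is continuous, translation invariant, and exponentially decaying in the diameter of its arguments. For points in the upper half plane put

$$F^X_l(y_1,\dots,y_l)=\langle{:}\psi(y_1)\cdots\psi(y_l){:}\,;X\rangle.$$

We call $X$ a *one-particle source* of mass $m$ and polarization $v$ if:

1. translation by $it$, $t>0$, multiplies every $F^X_l$ by $e^{-mt}$;
2. $F_1^X(y)=ve^{-m\operatorname{Im}y}$, where $v$ has non-zero constant term.

Let $[l]_\xi=(\xi^l-\xi^{-l})/(\xi-\xi^{-1})$, where $\xi=e^{i\pi\hbar/\mathcal H}$ if $r=1$ and $\xi=e^{i\pi/r\mathcal H}$ if $r>1$.

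**Theorem 1.** *For every affine type, the equations*

$$
2\cos\Big(\frac{\pi(r_a^{-1}+\hbar d_a)}{\mathcal H}\Big)\,c_a=\sum_b[I_{ab}]_\xi\,c_b \tag{3.4}
$$

*have a solution in $\mathbb R[[\hbar]]$ with positive constant terms, unique up to a common factor. This factor can be chosen so that the series*

$$
m_a=4\sin\Big(\frac{\pi}{r_a\mathcal H}\Big)\,c_a \tag{3.5}
$$

*are the masses of the theory (2.1), in the following senses.*

*a) For each $a$ there is a one-particle source of mass $m_a$. The constant terms of the polarizations $v_a$ form an eigenbasis of $M$. Every one-particle source has one of the masses $m_a$.*

*b) If $m_a|_{\hbar=0}$ is not a threshold, then $\Sigma$ continues analytically from the upper half plane to a neighbourhood of it, and*

$$
\big(M^2-m_a^2+\Sigma(m_a)\big)v_a=0.
$$

Thus all $n$ particles are stable to every order. The resulting ratios, listed in section 6, are those conjectured in [3, 4, 5].

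## 4 The $c_2^{(1)}$ example

With $\mu^2=1/4$ the potential is

$$
\tfrac12\big(e^{\sqrt2\phi_2}+e^{-\sqrt2\phi_2}\cosh\sqrt2\phi_1\big)=1+\tfrac12\phi_1^2+\phi_2^2-\tfrac1{\sqrt2}\phi_1^2\phi_2+\cdots.
$$

Each particle has one bubble graph at one loop. These give

$$
\delta m_1^2=-2\hbar\int_0^1\frac{dx}{1+x^2}=-\frac{\pi\hbar}2,\qquad
\delta m_2^2=-\hbar\int_0^1\frac{dx}{1-2x(1-x)}=-\frac{\pi\hbar}2 .
$$

Here $\mathcal H=4+6\hbar$, and Theorem 1 gives

$$
\frac{m_2^2}{m_1^2}=2+2\sin\frac{\pi\hbar}{4+6\hbar}=2+\frac\pi2\hbar-\frac{3\pi}4\hbar^2+\cdots.
$$

The linear term agrees with the two integrals. In the proof, the denominator $4+6\hbar$ comes from the behaviour of a line operator under rotations.

## 5 General structure

### 5.1 The Coxeter plane

Put $\Lambda_\pm=\sum_\alpha(\mu^2n_\alpha\alpha^2/8)^{1/2}x^\pm_\alpha\in\mathfrak g$. Then

$$
[\Lambda_+,\Lambda_-]=0,\qquad 4[\Lambda_+,[\Lambda_-,\tau]]=M^2\tau\quad(\tau\in\mathfrak h). \tag{5.1}
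$$

The geometry of these elements is essentially known [28, 29, 17]. We derive what we need for all types at once.

The element $\Lambda_+$ commutes with its adjoint, so it is semisimple. Its centralizer $\mathfrak t$ is reductive, is stable under $C$, and meets $\mathfrak h$ trivially. A finite order automorphism of a non-zero semisimple algebra fixes a non-zero vector. Hence $\mathfrak t$ is abelian and is a Cartan subalgebra.

Since $\gamma(\Lambda_+)\ne0$ for every root $\gamma$ of $\mathfrak t$, the group generated by $C$ permutes the roots freely. Averaging one root vector from each orbit gives a basis of $\mathfrak h$. So there are $n$ orbits, and by (5.1) this basis diagonalizes $M^2$.

Set $\Lambda(\vartheta)=e^{i\vartheta}\Lambda_++e^{-i\vartheta}\Lambda_-$. Take simple roots and fundamental weights relative to a closed Weyl chamber containing $\Lambda(\vartheta)$. Call $\vartheta$ a *$j$-wall* if $\gamma_j(\Lambda(\vartheta))=0$. The intervals between $j$-walls are the *$j$-sectors*. On each of them $\omega_j$ is constant.

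**Lemma 2.**

*a) The $j$-walls form a coset of $(2\pi/r_jh)\mathbb Z$, and adjacent nodes have no common wall. Assigning to a $j$-wall the simple root $\gamma_j$ which turns negative there gives a bijection from $\sigma$-orbits to $C$-orbits.*

*b) On a $j$-sector with centre $\vartheta_j$ we have $\omega_j(\Lambda_+)=c_j^0e^{-i\vartheta_j}$, where $c^0_j>0$ depends only on the orbit of $j$.*

*c) Let $\vartheta_0$ be a $j$-wall and $k$ a neighbour of $j$. If $r_j\le r_k$, the $k$-sector containing $\vartheta_0$ is centred there. Otherwise the sectors of the $r$ nodes in the orbit of $k$ have centres $\vartheta_0+(r-1-2l)\pi/rh$, $0\le l<r$.*

*Proof.* We have $C\Lambda(\vartheta)=\Lambda(\vartheta+2\pi/rh)$. In a half-open interval of length $2\pi/rh$, exactly one root from each $C$-orbit turns negative. Resolve simultaneous crossings into minimal galleries. The types of the walls crossed then form a word of length $n$, and successive words differ by $\sigma^{\pm1}$.

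A half turn leads to the opposite chamber, so every type occurs eventually. Each of the $n$ orbits of $\sigma$ therefore occurs exactly once in each word. A simultaneous crossing spells the longest element of a parabolic subgroup without repeating a letter, so its nodes are mutually non-adjacent. This proves a).

The function $\omega_j(\Lambda(\vartheta))$ is continuous, non-negative and has period $2\pi/r_jh$. On a sector it is a non-zero sinusoid with equal values at the two ends. Together with the action of $C$, this proves b).

At a $j$-wall, the two values of $\omega_j$ add up to $\sum_kI_{jk}\omega_k$. By b),

$$\sum_kI_{jk}c^0_ke^{i(\vartheta_0-\vartheta_k)}\in\mathbb R.$$

Let $j\in a$. Call $(a,b)$ balanced if c) holds for the neighbours of $j$ in $b$. Their centres form either a single point or a progression with step $2\pi/rh$. Their contribution to the sum is therefore real exactly when $(a,b)$ is balanced.

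By the spacing in a), the pair $(a,b)$ is balanced exactly when $(b,a)$ is. An orbit adjacent to itself occurs only for $a_{2n}^{(2)}$. It is balanced because $\sigma$ shifts walls by $\pi/h$. Apart from this loop the orbits form a tree, and c) follows by removing leaves one at a time. $\Box$

All walls and centres thus have the form $\vartheta=\vartheta_*+l\pi/rh$, with $\vartheta_*$ fixed and $l\in\mathbb Z$. For such an angle we write

$$
\hat\vartheta=\vartheta_*+l\pi/r\mathcal H. \tag{5.2}
$$

### 5.2 Line operators

Let $G_0(x)=-\log|x|^2$. A *potential* is a function $u=G_0*J$ which is locally in every $L^p$, $p<\infty$, where $J$ is a compactly supported $\mathfrak h$-valued distribution. Put

$$w=G*J=u-\tfrac1{4\pi}G*M^2u.$$

Let $\mathcal W(w)$ be the sum of connected graphs with at least one external leg, each leg ending on $\hbar w$. A graph with $k$ legs and $\ell$ loops has order $\hbar^{k+\ell-1}$. Define

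$$
Z[u]=\exp\Big(-\frac\hbar{8\pi}\int w\cdot M^2u\;d^2x+\mathcal W(w)\Big). \tag{5.3}
$$

For smooth $J$ the first term is $\frac\hbar2J(w-u)$, so $Z[u]=e^{-\hbar J(u)/2}\langle e^{\phi(J)}\rangle$. For $J$ supported in a fixed disc, each coefficient of $Z$ is a polynomial in $u$. By the graph bound it is continuous in the $L^p$ norm on a larger disc, for large $p$.

Put

$$\kappa_\alpha=\frac{\mu^2n_\alpha}{4\pi}\exp\big(-\tfrac\hbar2\,\alpha\cdot(G-G_0)(0)\,\alpha\big).$$

**Lemma 3.** *If $u,f$ are potentials and $f$ vanishes at infinity, then*

$$
\frac d{ds}Z[u+sf]\Big|_{s=0}=-\int f(x)\cdot\sum_\alpha\kappa_\alpha\,\alpha\, e^{\hbar\alpha\cdot u(x)}Z[u+\alpha G_0(\cdot-x)]\;d^2x. \tag{5.4}
$$

*The sum over $\alpha$ decays exponentially in $x$.*

*Proof.* For smooth $J$ the variation of $Z$ is $\delta J(\chi)$, where $\delta J=-\nabla^2f/4\pi$ and

$$\chi(x)=e^{-\hbar J(u)/2}\big\langle(\phi(x)-\hbar u(x))\,e^{\phi(J)}\big\rangle.$$

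The Schwinger–Dyson equation says that $\nabla^2\chi/4\pi$ is the sum in (5.4), since the term $\hbar u$ cancels the contact term. The graph bound gives the decay. We may integrate by parts because $f=O(1/|x|)$ and $\chi=O(\log|x|)$. Mollification gives the general case. $\Box$

Normalize $e^\pm_\alpha=\lambda_\alpha x^\pm_\alpha$ by $\lambda_\alpha^2=\kappa_\alpha\sin(\pi\hbar\alpha^2/2)/\hbar$, with positive constant term. Then $\sum e_\alpha^\pm$ reduces to $\Lambda_\pm$, and

$$
[e^+_\alpha,e^-_{\alpha'}]=\delta_{\alpha\alpha'}\,\kappa_\alpha\hbar^{-1}\sin(\pi\hbar\,\alpha\cdot\nu). \tag{5.5}
$$

A *track* consists of one or two disjoint smooth graphs over the same real interval, each labelled by a module. It may also have *marks* $y_l$ off the curves, carrying vectors $\tau_l\in\mathfrak h$.

A *configuration* specifies, on each curve, an initial weight $\nu_0$ and points $z_1,\dots,z_k$ from left to right, each with a letter $e_\alpha^\pm$. The weight changes by $\pm\alpha$ at each letter and ends at $\nu_k$. Assign charges $(p,\tilde p)$ as follows.

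| $e^+_\alpha$ | $e^-_\alpha$ | left end | right end | mark |
|---|---|---|---|---|
| $(\alpha,0)$ | $(0,\alpha)$ | $(\nu_0/2,-\nu_0/2)$ | $(-\nu_k/2,\nu_k/2)$ | $(\tau,\tau)$ |

On each curve $\sum p=\sum\tilde p$. Define

$$
u(x)=-\sum\big(p\log(x-z)+\tilde p\,\overline{\log(x-z)}\big),
$$

$$
Q=-\sum_{\rm pairs}\big(p\cdot p'\log(z-z')+\tilde p\cdot\tilde p'\,\overline{\log(z-z')}\big).
$$

For a pair on one curve, $z$ is to the right of $z'$ and the branch is principal. In all other cases we take a branch continuous along the curves. Its choice is immaterial because $\sum p=\sum\tilde p$. Pairs of marks are omitted. For two end points with the same abscissa we replace the logarithm by $\log\max(1,|z-z'|)$.

**Definition 2.** Put

$$
\Phi=\hbar Q+\log Z[u]-\frac\hbar2\sum_{l,l'}\tau_l\cdot(G-G_0)(y_l-y_{l'})\,\tau_{l'}.
$$

The *amplitude* of a track is

$$
W=\sum\int e^{\Phi}\;e^{\pm}_{\alpha_k}\cdots e^\pm_{\alpha_1}\,\pi_{\nu_0}\;d\zeta_1\cdots d\zeta_k. \tag{5.6}
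$$

Here $\pi_{\nu_0}$ is the weight projection, and $\zeta_l$ is $z_l$ for a letter $e^+$ and $\bar z_l$ for a letter $e^-$. The sum and integral run over configurations. For two curves we take the tensor product of the matrices, with the upper curve first.

At each order the integrand has only logarithmic singularities, and the terms with $k$ letters are $O(\mathrm{const}^k/k!)$. So (5.6) converges. The marks insert ${:}\exp\sum\tau_l\cdot\phi(y_l){:}$ into the correlation function. At $\hbar=0$ a curve with displacement $z$ has amplitude $\exp(z\Lambda_++\bar z\Lambda_-)$.

**Proposition 4.**

*a) The amplitude is invariant under smooth deformations through tracks which fix the marks and fix the curves near their ends.*

*b) Rotating an unmarked straight segment through $\vartheta$ has the same effect as replacing $V$ by $V(i\vartheta)$.*

*c) For two horizontal segments at distance $t$, labelled $V$ and $V'$, the amplitude tends to $W_V\otimes W_{V'}$ as $t\to\infty$, and to $W_{V\otimes V'}$ as $t\to0$.*

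*Proof.* a) Fix the letters. We apply Stokes' theorem to $e^\Phi d\zeta_1\wedge\dots\wedge d\zeta_k$ on the product of the deformation interval and the simplex of abscissae. With two curves there are two simplices. The function $Q$ is holomorphic in the $\zeta_l$, so only $Z$ contributes to the exterior derivative.

At a point $x$ of a curve where the weight is $\nu$, the values of $u$ above and below the curve are $u_0\pm i\pi\nu$. Here $\alpha\cdot u_0$ is exactly the change of $Q$ when a charge $(\alpha,\alpha)$ is inserted at $x$.

Change the parameters by an amount $\delta$. The change of $u$ has two parts. One equals $-2\pi i\nu$ on the strip swept out, counted with sign so that upward motion is positive. The other, divided by $\delta$, converges in $L^p_{\rm loc}$ for $p<2$ to a sum of terms $\alpha_l\dot\zeta_l/(x-z_l)$ or $\alpha_l\dot\zeta_l/(\bar x-\bar z_l)$.

Apply Lemma 3 along the segment joining the two potentials. It shows that $Z$ is continuously differentiable in the interior of the simplex. The second part contributes only multiples of the $d\zeta_l$, which drop out of the exterior derivative. For the first part we use

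$$
2\pi i\,\alpha\cdot\nu\int_0^1q^{(1-2s)\alpha\cdot\nu}ds=2i\hbar^{-1}\sin(\pi\hbar\,\alpha\cdot\nu).
$$

Its contribution per unit swept area is therefore the insertion of a charge $(\alpha,\alpha)$, with coefficient

$$
2i\kappa_\alpha\hbar^{-1}\sin(\pi\hbar\,\alpha\cdot\nu),\quad\text{summed over }\alpha. \tag{5.7}
$$

Now cut off the simplex at distance $\delta$ from its faces. Faces at the ends of a curve contribute nothing, since the curve is fixed there. Where two letters of the same sign meet, $d\zeta_l\wedge d\zeta_{l+1}=O(\delta)$, and the contribution tends to zero.

Where letters of opposite sign meet, $\Phi$ is continuous and has the same value for both orders. The two faces have opposite orientations. Since $dz\wedge d\bar z=-2i\,d^2x$, they insert $-2i[e^+_\alpha,e^-_{\alpha'}]$ per unit swept area. By (5.5) this cancels the term (5.7) from configurations with two letters fewer. The factorial bound permits summation over $k$.

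b) The functional $Z$ is rotation invariant. Each $d\zeta_l$ acquires a factor $e^{\pm i\vartheta}$. Since $\sum p=\sum\tilde p$, the change of $Q$ is $\frac i2\vartheta\sum(p^2-\tilde p^2)$. Altogether $e^\pm_\alpha$ acquires $e^{\pm is_\alpha\vartheta}$.

c) For $t\ge1$ the quadratic term of $\Phi$ coupling the two curves is $\hbar J(G*J')$. It tends to zero as $t\to\infty$, as do all other mixed terms.

As $t\to0$ we obtain the integrand of a single curve, except for a phase. The phase is $q^{-(p\cdot p'-\tilde p\cdot\tilde p')}$ for each upper point lying to the left of a lower point. Write

$$2(p\cdot p'-\tilde p\cdot\tilde p')=(p+\tilde p)\cdot(p'-\tilde p')+(p-\tilde p)\cdot(p'+\tilde p').$$

Partial sums of $p-\tilde p$ are the weights. Thus an upper letter acquires $q^{\alpha\cdot\nu'/2}$ from the lower weight $\nu'$, and a lower letter acquires $q^{-\alpha\cdot\nu/2}$ from the upper weight $\nu$. This is (3.2). Dominated convergence justifies both limits. $\Box$

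### 5.3 Long lines

Cut a track into *cells* by vertical lines. A *run* with step $z$, $\operatorname{Re}z>0$, is a sequence of straight unmarked cells, each the translate of its predecessor by $z$. A *junction* is a track which continues smoothly into runs on both sides.

For a run, let $T_0$ be the classical amplitude of one cell and $\rho$ its spectral radius. Let $D_0$ be the sum of the generalized eigenspaces with eigenvalues of modulus $\rho$. We write $\rho_-$ for unspecified constants smaller than $\rho$.

**Proposition 5.**

*a) There are a free $\mathbb C[[\hbar]]$-module $D$ and maps $A,T,B$, deforming respectively $D_0$, its inclusion, $T_0|_{D_0}$ and its spectral projection, such that a run of $L$ cells has amplitude*

$$R_L=AT^LB+O(\rho_-^L). \tag{5.8}$$

*This determines $T$ up to conjugacy.*

*b) For each junction $\mathcal J$ there is a unique map $N(\mathcal J):D\to D'$ such that, with $L$ cells added on each side, its amplitude is*

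$$A'T'^LN(\mathcal J)T^LB+O\big((\rho\rho')^Le^{-\epsilon L}\big).$$

*Primes refer to the run on the right. At $\hbar=0$, the map $N$ is the classical amplitude restricted to $D_0$ and projected to $D_0'$.*

*c) If $\mathcal J$ consists of $\mathcal J_1$, a run of $L$ cells, and $\mathcal J_2$, then*

$$N(\mathcal J)=N(\mathcal J_2)T^LN(\mathcal J_1)+O(\rho_-^L).$$

*Proof.* Give the piece of curve in each cell its own end charges. Charges at a common boundary cancel, so $J$ is the sum of the distributions $J_\iota$ of the cells. Expanding multilinearly gives

$$\Phi=\sum_\Omega\Phi_\Omega,$$

where $\Omega$ runs over finite sets of cells and $\Phi_\Omega=O(\hbar)$ depends only on those cells. The convention for end points makes the decomposition of $Q$ exact. At each order the cardinality of $\Omega$ is bounded.

For non-adjacent cells, the terms from $Q$ and the quadratic part of (5.3) combine to $\hbar J_\iota(G*J_{\iota'})$. Each $J_\iota$ consists of point charges and a double layer of bounded density. Hence $G*J_\iota$ is bounded apart from logarithmic singularities, and it decays exponentially.

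By the graph bound, each coefficient of $\Phi_\Omega$ is at most $e^{-\epsilon\operatorname{diam}\Omega}$ times a polynomial in the numbers of letters in $\Omega$ and in logarithms of horizontal distances between nearby charges. All powers of this polynomial are integrable in (5.6).

Expand $e^\Phi=\prod_\Omega\big(1+(e^{\Phi_\Omega}-1)\big)$. In a given term, call a cell boundary a *cut* if no chosen $\Omega$ has cells on both sides of it. The ends of the track count as cuts. The integral factorizes at cuts, so

$$
R_L=\sum_{\ell=1}^LK_\ell R_{L-\ell},\qquad R_0=1, \tag{5.9}
$$

where $K_\ell$ collects the terms on $\ell$ cells with no interior cut.

At a fixed order, only boundedly many cells belong to a chosen $\Omega$. There are polynomially many choices for them, and the diameters add up to at least $\ell-1$. The other cells integrate to powers of a matrix $T_0+O(\hbar)$. Therefore

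$$K_\ell=O(\rho_1^\ell),\qquad K_\ell|_{\hbar=0}=\delta_{\ell1}T_0,$$

with $\rho_1<\rho$ independent of the order.

Choose $\rho_2\in(\rho_1,\rho)$ larger than the moduli of the remaining eigenvalues of $T_0$. On sequences with norm $\sup_\ell\rho_2^\ell|v_\ell|$, consider

$$
\mathcal K(v_0,v_1,\dots)=\Big(\sum_{\ell\ge0}K_{\ell+1}v_\ell,\ v_0,\ v_1,\dots\Big).
$$

Its coefficients are bounded operators, and $R_L$ is the $(0,0)$ entry of $\mathcal K^L$. At $\hbar=0$ it is block triangular. The diagonal blocks are $T_0$ and a shift of norm $\rho_2$.

Expand the resolvent in $\hbar$. The contour integral around the eigenvalues of modulus $\rho$ is a projection with free image $D$ of rank $\dim D_0$. Let $T=\mathcal K|_D$. Let $A$ take the zeroth component, and let $B$ be inclusion as the zeroth component followed by the projection. The remaining contour gives the error in (5.8).

Every coefficient of $AT^LB$ is an exponential polynomial in $L$ with bases of modulus $\rho$. It is therefore determined by (5.8). Since $A$ is split injective and $B$ is split surjective, a) follows.

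For b), sort the terms by the nearest cuts on the two sides of the junction. The amplitude becomes

$$\sum_{\ell,\ell'}R'_{L-\ell'}K_{\ell'\ell}R_{L-\ell},\qquad K_{\ell'\ell}=O(\rho_1'^{\,\ell'}\rho_1^\ell).$$

Inserting (5.8) gives the assertion, with the convergent sum

$$N=\sum_{\ell,\ell'\ge0}T'^{-\ell'}B'K_{\ell'\ell}AT^{-\ell}.$$

Uniqueness follows by multiplying by $T'^{-L}$ and $T^{-L}$.

In c), terms without a cut in the middle run contribute $O(\rho_-^L)$. Sort the others by their first and last cuts in that run, and apply (5.8) between them. $\Box$

*Remark.* These estimates are locally uniform in $\theta$ and in the shape of a junction. They are uniform in the distance between two horizontal lines. They are also uniform in the positions of marks which stay a fixed distance away from a straight line. For a straight marked junction of $L_0$ cells, the constants are at most a polynomial in $L_0$ times $\rho^{L_0}$.

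Consequently $T$ and $N$ depend holomorphically on $\theta$, as long as $\dim D_0$ is constant, and continuously on the geometry. We may also pass to the limits of Proposition 4c, or send marks to vertical infinity, inside their construction.

### 5.4 Translations and fusion

By uniqueness, $N$ inherits the deformation invariance of $W$. Adding a cell of a run to a junction multiplies $N$ by $T$ on the corresponding side.

**Proposition 6.**

*a) For each run with one curve and step $z$, there is a continuous representation $U$ of the translations of the plane on $D$, with $U(z)=T$. The maps $N$ of unmarked junctions intertwine these representations.*

*b) For step $1$, the operators $T_{V\otimes V'}$ and $T_V\otimes T_{V'}$ have the same characteristic polynomial.*

*c) Let $V'$ be a subquotient of $V$ over $\mathbb C((\hbar))$, with the same $\rho$. Then every polynomial annihilating $T_V$ annihilates $T_{V'}$.*

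*Proof.* a) Two graphs which agree near their ends are joined by a linear homotopy. So the map of an unmarked junction between given runs depends only on its displacement $y$. Call it $N(y)$, and call it $U(y)$ when the two runs have the same step. Moving a cell from one side to the other shows that $U(y)$ commutes with $T$.

Consider a junction of displacement $y'$ between parallel runs, followed by $L$ cells and a junction of displacement $y$. Deform it to $L$ cells followed by one junction. Proposition 5c gives

$$N(y+y')T^L=N(y)T^LU(y')+O(\rho_-^L).$$

Multiply by $T^{-L}$ and let $L\to\infty$. With the same argument on the other side, we get

$$
N(y+y')=N(y)U(y')=U'(y')N(y). \tag{5.10}
$$

In particular $U$ is a homomorphism on the right half plane. Its values are invertible because their classical limits are. It therefore extends to $\mathbb C$.

b) Let $T_t$ belong to two horizontal lines at distance $t$. A junction changing $t$ to $t'$ has invertible $N$. Moving a cell across it gives $NT_t=T_{t'}N$. The characteristic polynomial is thus independent of $t$. Now use the two limits in Proposition 4c and the uniqueness in Proposition 5a.

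c) A polynomial $\sum a_lx^l$ annihilates $T$ exactly when $\sum a_lR_{L+l}=O(\rho_-^L)$. By (5.6) this property passes to subquotients. It is unaffected by a change of basis over $\mathbb C((\hbar))$. $\Box$

### 5.5 Quantum weights and their relations

Consider $V_j(\theta)$ with step $1$. The eigenvalues of $T_0$ are $\exp\omega(e^\theta\Lambda_++e^{-\theta}\Lambda_-)$, where $\omega$ runs over the $\mathfrak t$-weights of the composition factors in (F1). Their moduli are ordered by $\omega(\Lambda(\operatorname{Im}\theta))$.

By (F1) and Lemma 2a, $D$ has rank one when $\operatorname{Im}\theta$ lies in a $j$-sector. On a $j$-wall it has rank two, with weights $\omega_j$ and $\omega_j-\gamma_j$. In a sector write $T=e^{\mathcal E_j(\theta)}$, choosing the logarithm with the above classical value.

**Proposition 7.** *There are series $c_a,c_a'$, with equal positive constant terms, such that for $j\in a$, on the sector with centre $\vartheta_j$,*

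$$
U(y)=\exp\big(c_ae^{\theta-i\hat\vartheta_j}y+c'_ae^{-\theta+i\hat\vartheta_j}\bar y\big). \tag{5.11}
$$

*Both $(c_a)$ and $(c'_a)$ solve (3.4). The solutions of (3.4) are proportional.*

*Proof.* By Proposition 6a, $\log U(y)$ is real-linear in $y$. A junction intertwines the runs with steps $1$ and $e^{i\vartheta}$, and its map is non-zero for small $\vartheta$. Proposition 4b therefore gives

$$\log U(e^{i\vartheta})=\mathcal E_j(\theta+i\vartheta).$$

Hence $\mathcal E_j''=\mathcal E_j$, which proves (5.11) on each sector. By (F2), the coefficients depend only on the orbit of $j$. This is the reason for using the deformed angles (5.2). Their constant terms are $c_j^0$. By Taylor expansion, (5.11) also holds after a shift of $\theta$ of order $\hbar$.

Choose a $j$-wall $\vartheta_0$ and put $\theta=\theta'+i\hat\vartheta_0$, with $\theta'$ real, small and non-zero. Let $\mathcal E_j^\pm$ be the continuations of $\mathcal E_j$ from the sectors with centres $\vartheta_0\pm\pi/r_jh$. By Proposition 6a, junctions from runs with steps $e^{\pm i\delta}$ give eigenvectors of $U$ in the rank two module $D$. They form a basis, since they do so classically. So $T$ has eigenvalues $e^{\mathcal E_j^\pm(\theta)}$.

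No neighbour of $j$ has a wall at $\vartheta_0$. Thus $D$ has rank one for $S_j(\theta)$. The composition factor in (F3) has the same $\rho$, because its classical limit contains the simple $\mathfrak g$-module of highest weight $\sum_kI_{jk}\omega_k$.

This weight is $\omega_j+(\omega_j-\gamma_j)$. Hence $\rho$ is also the spectral radius for $V_j(\theta+d_j\eta)\otimes V_j(\theta-d_j\eta)$. By Proposition 6b and c, the scalar $T$ of $S_j(\theta)$ is one of the four products of eigenvalues for these two factors. Its classical value excludes the two unmixed products. So, for some sign $\varepsilon_a$,

$$
\mathcal E^-_j(\theta+\varepsilon_ad_j\eta)+\mathcal E^+_j(\theta-\varepsilon_ad_j\eta)=\sum_k\sum_{l=0}^{I_{jk}-1}\mathcal E_k\big(\theta+(I_{jk}-1-2l)\eta\big).
$$

One sign works for infinitely many $\theta'$. We may therefore compare the coefficients of $e^{\pm\theta'}$. Lemma 2c shows that both $c$ and $c'$ satisfy

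$$
2\cos\Big(\frac{\pi(r_a^{-1}+\varepsilon_a\hbar d_a)}{\mathcal H}\Big)c_a=\sum_b[I_{ab}]_\xi\,c_b. \tag{5.12}
$$

It remains to determine the signs. Write (5.12) as $\mathsf A^\varepsilon c=0$. At $\hbar=0$ this matrix is irreducible, has non-positive off-diagonal entries, and has a positive null vector. By the Perron–Frobenius theorem it has corank one and a positive left null vector. In particular, any two formal solutions are proportional.

Section 6 exhibits a solution when all signs are positive. Hence $\mathsf A^+$ has a left null vector $c^*$ with positive constant terms. Moreover

$$
\mathsf A^\varepsilon-\mathsf A^+=\hbar\operatorname{diag}\Big(2(1-\varepsilon_a)\frac{\pi d_a}h\sin\frac\pi{r_ah}\Big)+O(\hbar^2).
$$

The identity $c^*(\mathsf A^\varepsilon-\mathsf A^+)c=0$ now forces every $\varepsilon_a=1$. $\Box$

### 5.6 One-particle states

We prove Theorem 1a. Fix $j\in a$ and a $j$-wall $\vartheta_0$. Take horizontal runs labelled by $V_j(\theta)$, where

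$$\theta=i\hat\vartheta_0+\tfrac12\log(c_a'/c_a).$$

As above, $D=D_-\oplus D_+$, and $U(y)$ acts on the summands by $e^{P_\mp(y)}$. Formula (5.11) gives the *quantum root*

$$
P_+(y)-P_-(y)=m_a\operatorname{Im}y,\qquad m_a=4\sin\Big(\frac\pi{r_a\mathcal H}\Big)\sqrt{c_ac_a'}. \tag{5.13}
$$

Since $c$ and $c'$ are proportional, these series have the form (3.5).

**The wave functions.** Let $Y$ be a finite set of marks. Choose a junction from $x$ to $x'$ passing below all of them, and put

$$\mathbf N(Y)=U(-x')\,N\,U(x).$$

The proof of (5.10) shows that this is independent of $x$ and $x'$. Translation invariance of the amplitudes gives

$$
\mathbf N(Y+y)=U(-y)\mathbf N(Y)U(y).
$$

Write $\langle Y\rangle$ for the vacuum expectation of the insertion. As $t\to+\infty$ the marks decouple from a fixed line, so $\mathbf N(Y+it)\to\langle Y\rangle\,1$.

The diagonal entries are translation invariant, and so equal $\langle Y\rangle$. The entry from $D_+$ to $D_-$ scales by $e^{m_at}$, and so vanishes. The remaining entry $F(Y)$ satisfies

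$$
F(Y+y)=e^{-m_a\operatorname{Im}y}F(Y). \tag{5.14}
$$

Define

$$F_l(y_1,\dots,y_l)=\hbar^{-(l+1)/2}\,\partial_{\tau_1}\cdots\partial_{\tau_l}F(Y)\big|_{\tau=0}.$$

Then $F_0=0$. After the substitution $\tau\to\tau/\sqrt\hbar$, a graph with $k$ legs and $\ell$ loops has order at least $\hbar^{k/2+\ell-1}$. The only terms of $\Phi$ of order $\sqrt\hbar$ are the linear coupling of a mark to the curve and the cubic tree among marks. The latter is independent of the curve and does not contribute to $F$ at this order.

It follows that the $F_l$ are power series in $\sqrt\hbar$. At each order only finitely many are non-zero, and only $F_1$ has a constant term.

**The polarization.** Write $F_1(y)=v_ae^{-m_a\operatorname{Im}y}$. Repeat the construction with the mark below the line. Now the limit $t\to-\infty$ shows that the entry from $D_-$ to $D_+$ vanishes. The leading term of $F_1$ on the line therefore equals the jump of this entry across the line.

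To this order a mark inserts $\hbar\,\tau\cdot w(y)$, and $w$ jumps by $2\pi i\nu$. Thus $\tau\cdot v_a|_{\hbar=0}$ is a non-zero multiple of the matrix element of $\tau\in\mathfrak h$ between the $\mathfrak t$-weights $\omega_j$ and $\omega_j-\gamma_j$.

This matrix element is a non-zero multiple of the Killing product of $\tau$ with the root vector of $\gamma_j$. So $v_a|_{\hbar=0}$ is a non-zero multiple of the $C$-average of that root vector. By section 5.1 and Lemma 2a, these vectors form an eigenbasis of $M$.

**The source.** The family $(F_l)$ has two further properties.

First, it satisfies the Schwinger–Dyson equations. By Wick's theorem these have the form

$$
(-\nabla_{y_1}^2+M^2)F_l=\sqrt\hbar\;(\mathcal LF)_l. \tag{5.15}
$$

Here $\mathcal L$ is a linear operation, independent of $F$ and containing no negative powers of $\hbar$. It sets arguments equal to $y_1$ and multiplies by propagators $G(y_1-y_k)$. These equations hold in the presence of $e^{\phi(J)}$ away from the support of $J$. They therefore hold for amplitudes, and hence for $N$, which is a locally uniform limit of linear combinations of amplitudes.

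Second, suppose $Y=Y'\cup Y''$ has horizontal diameter $L_0$ and the two parts are separated by a horizontal gap $L$. Proposition 5c and the remark after it give

$$
F(Y)=F(Y')\langle Y''\rangle+\langle Y'\rangle F(Y'')+O\big((1+L_0)^{\rm const}e^{-\epsilon L}\big), \tag{5.16}
$$

uniformly for heights bounded below. They also give a polynomial bound in $L_0$ for $F$. The same estimates hold for derivatives in the $\tau$'s.

For any source $X$, the functions $F_l^X$ have both properties above the support of $X$. This follows from the Schwinger–Dyson equations and the graph bound.

We construct $X$ inductively, starting with $X=0$ and $t_0=-2$. Suppose $X$ is supported at times at most $t_k<-1$, and that $F_l-F^X_l=O(\hbar^{k/2})$ above $t_k$ for all $l$. Let $f_l$ be the coefficient of $\hbar^{k/2}$. Only finitely many $f_l$ are non-zero.

By (5.15), $f_l$ solves the free equation in each variable. Non-constant Wick monomials in $\psi$ have expectation $O(\sqrt\hbar)$. Applying (5.16) at the largest gap therefore shows that $f_l$ is bounded and decays exponentially in the horizontal diameter. By interior elliptic estimates, so do its derivatives.

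Choose $t_{k+1}\in(t_k,-1)$. A bounded solution of the free equation satisfies

$$
f(y)=-\frac1{2\pi}\int G(y-x-it_{k+1})\,\partial_tf(x+it_{k+1})\,dx,\qquad \operatorname{Im}y>t_{k+1},
$$

as Fourier transformation in $x$ shows. Add to $X$ the terms at time $t_{k+1}$ with kernels

$$\frac{\hbar^{k/2}}{l!\,(-2\pi)^l}\,\partial_{\operatorname{Im}y_1}\cdots\partial_{\operatorname{Im}y_l}f_l.$$

They cancel $f_l$ above $t_{k+1}$, which completes the induction. We obtain a source with $F^X_l=F_l$ in the upper half plane. By (5.14) it is a one-particle source of mass $m_a$.

**Uniqueness and reality.** Let $X,X'$ be one-particle sources with masses $m,m'$ and polarizations $v,v'$. Reflect $X'$ in the real axis and translate it upwards by $t$. Its truncated correlation with $X$, per unit length, is proportional both to $e^{-mt}$ and to $e^{-m't}$. So $m=m'$ unless this correlation vanishes.

At $\hbar=0$, a one-particle source has $F_l^X=0$ for $l\ge2$. Indeed, its spatial Fourier transform in relative coordinates is continuous and is supported on a level set of the total free energy. The constant term of the correlation is therefore a non-zero multiple of $v\cdot v'|_{\hbar=0}$.

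Since the $v_a$ form a basis, every one-particle source has one of the masses $m_a$. Taking $X'$ to be the complex conjugate of $X$ shows that $m_a$ is real. This proves Theorem 1a. $\Box$

### 5.7 Poles of the propagator

We prove Theorem 1b by a contour distortion in the spirit of [30].

Treat each term of $X$ as a single vertex. Summing chains of self-energy insertions gives, for small $|\operatorname{Re}E|$,

$$
\big(M^2-E^2+\Sigma(E)\big)\int_{\mathbb R} e^{Et}\langle\psi(it);X\rangle\,dt=\Gamma(E). \tag{5.17}
$$

Here $\Gamma$ consists of the linear part of $X$ and the amputated graphs in which no single line separates $X$ from the external vertex. We claim that $\Sigma$ and $\Gamma$ continue through the first quadrant to a neighbourhood of any $E_0>0$ which is not a threshold.

Fourier transform in space. A line of classical mass $m_e$ and momentum $k_e$ becomes $2\pi e^{-\omega_e|t|}/\omega_e$, where $\omega_e=(m_e^2+k_e^2)^{1/2}$. Integrate over times in each ordering of the vertices. Up to entire factors, a graph becomes a finite sum of integrals

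$$
\int \hat b(k)\prod_e\omega_e^{-1}\prod_{\rm slices}\Big(\sum_{e\in{\rm slice}}\omega_e-\varsigma E\Big)^{-1}dk,\qquad\varsigma\in\{0,\pm1\}. \tag{5.18}
$$

A slice is the set of lines present between two consecutive times. If $\varsigma\ne0$, it separates the two distinguished vertices and so has at least two lines. The integral is over real flows $k$ conserved at each vertex.

The function $\hat b$ is bounded and analytic in a tube about the real flows. For $\Sigma$ it is constant. With $E=0$ and $\hat b=1$, the integrals are positive and add up to a finite Euclidean graph. Hence (5.18) converges absolutely and is analytic for $E$ in the open first quadrant.

For each oriented simple cycle $\mathcal C$ of the graph, let $k_{\mathcal C}$ be the least momentum along it, measured in its direction. Regard $\mathcal C$ as a unit flow and put

$$
g(k)=\sum_{\mathcal C}\min\big(1,\max(0,k_{\mathcal C})\big)\,\mathcal C.
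$$

This is a bounded Lipschitz map into conserved flows, and $g_ek_e\ge0$. Every conserved flow is a positive combination of cycles which follow its direction. Therefore $|g_e|$ is bounded above and below by positive multiples of $\min(1,|k_e|)$.

Move the contour to $k-i\delta g(k)$, with $\delta>0$ small. Throughout the deformation, $\operatorname{Re}\omega_e$ is comparable with its original value and $\operatorname{Im}\omega_e\le0$. No denominator vanishes for $E$ in the first quadrant, so Cauchy's theorem applies.

On the new contour,

$$\operatorname{Im}\omega_e\le-{\rm const}\cdot\min(1,k_e^2).$$

Let $E$ be close to $E_0$, and consider a slice with $\varsigma=1$. If all its momenta are small, its denominator is close to $\sum m_e-E_0\ne0$. Otherwise its imaginary part is bounded away from zero. For large momenta its real part dominates. Denominators with $\varsigma\ne1$ have positive real part.

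Thus every denominator is at least a constant times $\sum|\omega_e|$ in modulus. The Jacobian is bounded, and the claim follows.

For the source of section 5.6, the integral in (5.17) equals $v_a/(m_a-E)$ plus a function analytic in $\operatorname{Re}E>0$. Multiply (5.17) by $m_a-E$, continue to a neighbourhood of $m_a|_{\hbar=0}$, and substitute $E=m_a$. This proves Theorem 1b. $\Box$

## 6 Explicit examples

We now solve (3.4) for every type. This also supplies the solutions used at the end of the proof of Proposition 7.

### 6.1 Self-dual theories

For the simply-laced untwisted algebras and for $a_{2n}^{(2)}$ we have $\mathcal H=h(1+\hbar)$, $r_a=d_a=1$ and $I_{ab}\in\{0,1\}$. Equation (3.4) is independent of $\hbar$ and is solved by $c^0$. The mass ratios keep their classical values.

### 6.2 Untwisted non-simply-laced theories

Put $x=\pi(1+\hbar)/\mathcal H$ and $y=\pi(1+d\hbar)/\mathcal H$, where $d=\max d_a$. The left side of (3.4) contains $2\cos x$ at short nodes and $2\cos y$ at long nodes. For $d=2$ we have $[2]_\xi=2\cos(y-x)$. For $d=3$ we have $[3]_\xi=1+2\cos(y-x)$.

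**$b_n^{(1)}$.** Here $(n-1)y+x=\pi/2$. Take $c_a=2\sin ay$ for $a<n$, and $c_n=1$. The last two equations follow from $\sin ny=\cos(y-x)$ and $\sin(n-1)y=\cos x$.

**$c_n^{(1)}$.** Here $(n-1)x+y=\pi/2$. Take $c_a=\sin ax$. The last equation follows from $\sin nx=\cos(y-x)$ and $\sin(n-1)x=\cos y$.

**$g_2^{(1)}$.** Here $x+y=\pi/3$. With the short node first, take $c_a=\sin ax$. The second equation is $4\cos x\cos y=1+2\cos(y-x)$.

**$f_4^{(1)}$.** Here $x+y=\pi/6$. Number the nodes from the short end. Take $c_a=\sin ax$ for $a\le3$, and $c_4=c_3/(2\cos y)$. The third equation reduces to

$$\sin6x=4\sin2x\,\sin(\tfrac\pi3-2x)\,\sin(\tfrac\pi3+2x).$$

All other equations are immediate or are the three-term recursion for sines.

### 6.3 Twisted theories

The algebras $a_{2n-1}^{(2)}$, $d_{n+1}^{(2)}$, $d_4^{(3)}$ and $e_6^{(2)}$ are dual to the four just treated. For them $m_a\propto[r/r_a]_\xi c_a$, so (3.4) becomes

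$$
2\cos\Big(\frac{\pi(r_a^{-1}+\hbar)}{\mathcal H}\Big)m_a=\sum_b[I_{ba}]_\xi\,m_b.
$$

This is the equation of the dual untwisted algebra at $\hbar'=1/r\hbar$. Indeed, that algebra has $d'_a=r/r_a$, $I'_{ab}=I_{ba}$ and $\mathcal H'=\mathcal H/\hbar$. The identities of section 6.2 hold for numerical values of the coupling, so they solve these cases too.

The results are as follows.

| Type | $\mathcal H$ | $H$ | Masses, up to a common factor |
|---|---|---|---|
| $b_n^{(1)}$ | $2n+(4n-2)\hbar$ | $\mathcal H/(1+2\hbar)$ | $2\sin(a\pi/H)$ for $a<n$, and $1$ |
| $a_{2n-1}^{(2)}$ | $2n-1+2n\hbar$ | $\mathcal H/(1+\hbar)$ | as for $b_n^{(1)}$ |
| $c_n^{(1)}$ | $2n+(2n+2)\hbar$ | $\mathcal H/(1+\hbar)$ | $\sin(a\pi/H)$ for $a\le n$ |
| $d_{n+1}^{(2)}$ | $n+1+2n\hbar$ | $2\mathcal H/(1+2\hbar)$ | as for $c_n^{(1)}$ |
| $g_2^{(1)}$ | $6+12\hbar$ | $\mathcal H/(1+\hbar)$ | $\sin(\pi/H)$ and $\sin(2\pi/H)$ |
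| $d_4^{(3)}$ | $4+6\hbar$ | $3\mathcal H/(1+3\hbar)$ | as for $g_2^{(1)}$ |
| $f_4^{(1)}$ | $12+18\hbar$ | $\mathcal H/(1+\hbar)$ | $\sin(a\pi/H)$ for $a\le3$, and $\dfrac{\sin(3\pi/H)}{2\cos(\pi/6-\pi/H)}$ |
| $e_6^{(2)}$ | $9+12\hbar$ | $2\mathcal H/(1+2\hbar)$ | as for $f_4^{(1)}$ |

The third row is (2.2).

**Corollary 8.** *The perturbation series of every affine Toda mass ratio has a positive radius of convergence, and its sum continues analytically to all $\hbar>0$. For each of the four dual pairs, the sums are exchanged by $\hbar\mapsto1/r\hbar$, where $r$ is the order of the twist.*

## 7 Discussion

The quantum Coxeter number sought in [1] has a simple origin. The letter $e^+_\alpha$ of a line operator has spin $1+\hbar\alpha^2/2$, and $\mathcal H$ is the resulting spin of the imaginary root. Rotation through $2\pi/r\mathcal H$ takes the place of the Coxeter automorphism. The masses remain lengths of roots in a plane, with the roots now given by (5.13). This explanation uses the quantum affine algebra. We have not related these roots to those of the finite-dimensional quantum Lie algebras of [1].

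Theorem 1 concerns the full perturbation series. It makes no claim about non-perturbative corrections, and it leaves the common mass scale undetermined. Three questions remain.

- Two parallel lines, each placed on a wall, are natural candidates for two-particle states. Can the S-matrices of [3, 4] be derived from them to all orders?
- Can the common factor in (3.5) be computed from the same line operators?
- Do the estimates of section 5.3 have a counterpart at small positive coupling?
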